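\documentclass[11pt]{article}

\addtocounter{secnumdepth}{-2}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}
\title{A short proof of the symplectic classification of\\
Lagrangian $T^3$-fibrations of types $(2,2)$ and $(1,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Casta\~no Bernard classified the germs of Lagrangian 3-torus fibrations around a
singular fibre of type $(2,2)$ or $(1,2)$. The invariant is a smooth function on
the base, taken modulo functions vanishing to infinite order on the discriminant
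locus. We give a short, self-contained proof which treats both types at once. One
implication comes from a single Hamiltonian flow and the other from the mean value
theorem. We also determine the discrete ambiguity of the invariant.
\end{abstract}

\section{Introduction}

The conjecture of Strominger, Yau and Zaslow \cite{SYZ} describes Mirror Symmetry
as a duality of torus fibrations, and it makes their singular fibres a central
object of study. Three kinds of singular fibre occur in Gross' topological version
of this duality for the quintic \cite{TMS}. Two of them concern us here. The fibre
of type $(2,2)$ is the product of a pinched 2-torus and a circle, and lies over an
edge of the discriminant graph. The fibre of type $(1,2)$ is a 3-torus with a
2-torus collapsed to a point, and lies over a vertex.

\medskip
Casta\~no Bernard \cite{CB} constructed Lagrangian fibrations with these fibres and
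classified their germs. His models were later used in \cite{CBM} to build compact
symplectic 6-manifolds. The classification is a three-dimensional counterpart of
V\~u Ng\d{o}c's theorem on focus-focus fibres \cite{VN}. The argument in \cite{CB}
computes the periods of the two families separately. For type $(1,2)$ it relies on
the asymptotics of a hypergeometric integral and of all its derivatives, and the
estimates for the derivatives are deferred to another work. The purpose of this
paper is to give a proof in which no period is computed.

\subsection{Statement of the main results}

The local model for type $(\kappa,2)$ is the following map $F:M\to\R^3$, where $M$
carries its standard symplectic form.
\begin{itemize}
\item Case $\kappa=1$: $M=\C^3$, $w=z_1z_2z_3$ and
\[
F=\big(\im w,\ \pi(|z_1|^2-|z_2|^2),\ \pi(|z_1|^2-|z_3|^2)\big).
\]
This is the Harvey-Lawson map \cite{HL}. Its set $\Delta$ of critical values
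consists of the rays through $(0,1,1)$, $(0,-1,0)$ and $(0,0,-1)$.
\item Case $\kappa=2$: $M=\C^2\times\R\times\R/\Z$, with coordinates
$(z_1,z_2,r,\theta)$, $w=z_1z_2$ and
\[
F=\big(\im w,\ \pi(|z_1|^2-|z_2|^2),\ r\big).
\]
Here $\Delta$ is the $b_3$-axis. Substituting $\sqrt2z_1=\bar\zeta_1+i\bar\zeta_2$
and $\sqrt2z_2=\zeta_1+i\zeta_2$ gives the usual focus-focus form
$(q_1,2\pi q_2,r)$, where $q_1+iq_2=\bar\zeta_1\zeta_2$.
\end{itemize}
The critical points of $F$ over $0$ form a point or a circle, which we denote by $O$.

\begin{defi}\label{def family}
Let $\mathcal L(\kappa,2)$ be the set of triples $\mathcal F=(X,\omega,f)$, where
$(X,\omega)$ is a symplectic 6-manifold and $f$ is a proper smooth map to a
3-manifold $B$ with base point $b_0$, such that:
\begin{itemize}
\item[(1)] the regular part $X_b^\#$ of each fibre $X_b$ is connected and Lagrangian;
\item[(2)] there is a \textit{chart}, that is, a symplectomorphism $\psi$ from a
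neighbourhood of $\Crit(f)\cap X_{b_0}$ to a neighbourhood of $O$, and a germ of
diffeomorphism $\phi:(B,b_0)\to(\R^3,0)$, with $F\circ\psi=\phi\circ f$.
\end{itemize}
Two triples are \textit{symplectically equivalent} if, after shrinking the bases,
some symplectomorphism $X\to X'$ covers a diffeomorphism $(B,b_0)\to(B',b_0')$. The
set of equivalence classes is $\widetilde{\mathcal L}(\kappa,2)$.
\end{defi}

This is the setting of \cite[\S5]{CB}, where a chart is called a normal form. The
invariant is not defined without one. For $\kappa=2$ the chart is part of
\cite[Def.~3.6]{CB}. For $\kappa=1$ it follows from a special Lagrangian condition
(Remark \ref{rem special}), but not from the topology alone (Example
\ref{ex no chart}).

\medskip
We use a chart to identify $B$ with a small box around $0\in\R^3$, which we shrink
whenever necessary. Let $C^\infty(B)$ be the space of smooth germs at $0$, and let
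$C^\infty_\Delta(B)$ consist of those which are \textit{flat}, i.e.\ vanish on
$\Delta$ with all their derivatives. We shall see that the period lattice of
$\mathcal F$ is generated by
\[
\tau_0+dH,\qquad db_2,\qquad db_3 .
\]
The multi-valued form $\tau_0$ depends only on the model, and $H\in C^\infty(B)$ is
determined by the chart up to an element of $\mathcal I=\R+\Z b_2+\Z b_3$. We call
$\mathcal F$ and $\mathcal F'$ \textit{formally equivalent} if these choices can be
made so that $H-H'$ is flat. Finally, let $\Gamma$ be the group of linear maps
$(\pm b_1,L(b_2,b_3))$, with $L\in GL(2,\Z)$, which preserve $\Delta$. It acts on
charts, and thereby on the functions $H$.

\begin{thm}\label{thm existence}
Let $\kappa=1,2$. Every $H\in C^\infty(B)$ arises from some
$\mathcal F_H\in\mathcal L(\kappa,2)$.
\end{thm}

\begin{thm}\label{thm main}
Let $\kappa=1,2$. Two elements of $\mathcal L(\kappa,2)$ are symplectically
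equivalent if and only if they are formally equivalent. More precisely,
$\mathcal F\mapsto H$ induces a bijection
\[
\widetilde{\mathcal L}(\kappa,2)\ \longrightarrow\
\Big(C^\infty(B)\big/\big(C^\infty_\Delta(B)+\mathcal I\big)\Big)\Big/\Gamma .
\]
\end{thm}

These are Theorems 1.4 and 1.5 of \cite{CB}. The second is stated in the precise
form of \cite[Thm.~5.7]{CB}, where the invariant is the class of $H$ modulo flat
functions, and with the dependence on the chart made explicit.

\medskip
The invariant $H$, the use of Moser's method on the base, and the extension of maps
along the Hamiltonian flows all come from \cite{VN} and \cite{CB}. The
simplification lies in three places.
\begin{itemize}
\item The only analysis needed is Lemma \ref{lem time}, which gives three crude
estimates for the time function $t$ of the flow of $F_1$.
\item Moser's isotopy is lifted to the model by the flow of $t$ times a flat
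function. A local lift is asserted, but not constructed, in the proof of
\cite[Prop.~5.6]{CB}. For focus-focus points one is given in \cite[Lemma 5.1]{VN}
and, by an explicit formula, in \cite{PT}. Integrating along the flow is a familiar
way of solving Moser's equation; see \cite{CV,KM}.
\item The mean value theorem shows in one step that the base map of an equivalence
is tangent to the identity, up to $\Gamma$, and that $H$ is preserved. The tangency
is arranged in \cite{CB} by a change of coordinates, whose effect on $H$ is not
examined. The focus-focus case is \cite[Lemma 4.1]{VN}. Closest to our argument are
\cite{PT}, which restricts to rays, and \cite{Tang}, which compares actions. Both
work with the explicit logarithm in the period.
\end{itemize}

\section{Preliminaries}

Let $f:X\to B\subset\R^3$ have Poisson commuting components, and let $X^\#$ be its
set of regular points. Hamiltonian vector fields are defined by
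$\iota(v_h)\omega=dh$. For $p\in X_b$ and $\xi=\sum\xi_idb_i\in T_b^\ast B$, let
$\xi\cdot p$ be obtained from $p$ by flowing for time $\xi_i$ along each $v_{f_i}$.
This is always defined if $f$ is proper. The only result we quote is the standard
one behind action-angle coordinates.

\begin{thm}[cf.\ \cite{Dui}]\label{thm Dui}
Every point of $X^\#$ lies on a local Lagrangian section. If $\sigma$ is such a
section, then $E_\sigma(b,\xi)=\xi\cdot\sigma(b)$ is a local symplectomorphism from
its domain in $(T^\ast B,\sum d\xi_i\wedge db_i)$ to $X^\#$.
\end{thm}

Suppose that $\sigma,\sigma'$ are Lagrangian sections with
$\xi\cdot\sigma(c)=\sigma'(c)$. Near $(c,\xi)$, the preimage of $\sigma'$ under
$E_\sigma$ is a Lagrangian graph. Hence, near $c$,
\begin{equation}\label{eq closed}
\beta\cdot\sigma=\sigma'\quad\text{for a closed 1-form $\beta$ with $\beta(c)=\xi$.}
\end{equation}
For $\mathcal F\in\mathcal L(\kappa,2)$ the orbits in the connected set $X_b^\#$ are
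open, so $X_b^\#$ is a single orbit. Its stabiliser $\Lambda_b\subset T^\ast_bB$ is
the \textit{period lattice}. A symplectic equivalence covering $\varphi$ intertwines
the flows, so it satisfies $\varphi^\ast\Lambda'=\Lambda$.

\medskip
Let $\delta(b)$ be the distance from $b$ to $\Delta$. A smooth function of
$b\notin\Delta$, and possibly of further variables, is \textit{tempered} if each of
its derivatives is $O(\delta^{-m})$ for some $m$, uniformly on bounded sets (compare
\cite[Def.~5.2]{CB}). Sums and products of tempered functions are tempered, and so
is the reciprocal of a tempered function which is at least $1$. By Taylor's formula,
every derivative of a flat function is $O(\delta^m)$ for all $m$. The same then
holds for the product of a flat function and a tempered one. Such a product
therefore extends by zero to a smooth flat function.

\section{The families $\mathcal L(2,2)$ and $\mathcal L(1,2)$}

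\subsection{The local model}

Write $w=z_1\cdots z_k$, where $k$ is $2$ or $3$, and put
\[
u=\re w,\qquad \chi=|\nabla u|^2=\sum_j\prod_{i\neq j}|z_i|^2,\qquad
\Lambda_0=\Z\,db_2+\Z\,db_3 .
\]
The functions $F_2,F_3$ generate an action of $T^2=\R^2/\Z^2$ which preserves $u$
and $F$. On the fibre over $b$, the function $x=|z_1|^2$ satisfies
\begin{equation}\label{eq P}
P(x,b):=x\prod_{j=2}^k(x-b_j/\pi)=u^2+b_1^2 .
\end{equation}
Given $(u,b)$, exactly one solution of \eqref{eq P} makes all the factors
non-negative. It determines every $|z_j|$, and $w=u+ib_1$ then determines the point
up to $T^2$. Thus $Q=(u,F):M\to\R\times\R^3$ is a proper surjection whose fibres are
the $T^2$-orbits.

\medskip
The Cauchy-Riemann equations give $v_{F_1}=\nabla u$, so $v_{F_1}u=\chi$. If
$\chi=0$, then two of the $z_j$ vanish and $v_{F_1}=0$. Elsewhere $T^2$ acts freely
and $Q$ is a submersion. Hence $\Crit(F)=\{\chi=0\}=Q^{-1}(\{0\}\times\Delta)$. Away
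from this set, $x$ and
\[
\rho=1/\chi=1/\partial_xP
\]
are smooth functions of $(u,b)$, even in $u$, and the flow of $F_1$ obeys
$\dot u=1/\rho$. For $b\notin\Delta$ define the \textit{time function}
\[
t(u,b)=\int_0^u\rho(y,b)\,dy .
\]
As a function on $M\setminus F^{-1}(\Delta)$, it satisfies $v_{F_1}t=1$ and
$v_{F_2}t=v_{F_3}t=0$.

\begin{lem}\label{lem time}
\begin{itemize}
\item[(a)] The function $t$ is tempered.
\item[(b)] For bounded $u$ we have $|t|\leq C|b_1|^{1/k-1}$.
\item[(c)] If $c\in\Delta$ and $\epsilon>0$, then
$\int_0^\epsilon\rho(y,c)\,dy=\infty$, and $t(\epsilon,b)\to\infty$ as $b\to c$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Differentiating \eqref{eq P} shows that the first derivatives of $x$, and hence
of $\rho$, are polynomials in $u,b,x,\rho$. By induction so are all their
derivatives. It is therefore enough to bound $\rho$ by a power of $1/\delta$. Let
$a$ be the second smallest of the $|z_j|$. Then $\chi\geq a^{2k-2}$. Setting the two
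smallest $z_j$ equal to zero gives a critical point within distance $2a$, so
$\delta\leq Ca$ on bounded sets. Thus $\rho\leq C\delta^{2-2k}$.

(b) The sum $\chi$ is at least the geometric mean of its terms. Hence
$\chi\geq|w|^{2-2/k}\geq|ub_1|^{1-1/k}$, and $|u|^{1/k-1}$ is locally integrable.

(c) If the integral were finite, a non-constant trajectory of $v_{F_1}$ would reach
a zero of $v_{F_1}$ in finite time. The limit follows from Fatou's lemma.
\end{proof}

\subsection{The period lattice}

Let $\sigma_\pm$ be Lagrangian sections of $F$ over $B$ such that
$u_\pm=u\circ\sigma_\pm$ satisfy $u_-<0<u_+$. We call
\[
N=Q^{-1}\{(u,b)\mid b\in B,\ u_-(b)\leq u\leq u_+(b)\}
\]
a \textit{core}. Since $Q$ is proper and $Q^{-1}(0)=O$, every neighbourhood of $O$
contains a core. Over $b\notin\Delta$, the flow of $F_1$ crosses $N$ in time
\[
\alpha_N(b)=t(u_+(b),b)-t(u_-(b),b).
\]
So there is a covector $\tau_N(b)$, unique modulo $\Lambda_0$, with first component
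$\alpha_N(b)$ and with $\tau_N\cdot\sigma_-=\sigma_+$. By \eqref{eq closed},
$\tau_N$ is locally represented by closed 1-forms. By Lemma \ref{lem time},
\begin{equation}\label{eq alpha}
\alpha_N\text{ is tempered},\qquad
\alpha_N\to\infty\ \text{ and }\ b_1\alpha_N\to0\quad\text{as }b\to c\in\Delta .
\end{equation}

Fix one core $N_0$ for good, and write $\tau_0$ and $\alpha$ for $\tau_{N_0}$ and
$\alpha_{N_0}$. For any core $N$, the flows carry each point $\sigma_\pm(0)$ to the
corresponding point for $N_0$. Applying \eqref{eq closed} at both ends gives
\[
\tau_0\equiv\tau_N+dS_N \pmod{\Lambda_0},\qquad S_N\in C^\infty(B).
\]
If $N\subset N_0$, then $\partial_1S_N(0)$ is the time spent in $N_0\setminus N$
over $0$. By Lemma \ref{lem time}(c) it tends to $+\infty$ as $N$ shrinks.

\medskip
Given $\mathcal F\in\mathcal L(\kappa,2)$ and a chart, we regard a small core $N$ as
a subset of $X$, so that $f|_N=F$. Since $f$ is proper, we may shrink $B$ until
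$\Crit(f)$ lies in the interior of $N$.

\begin{prop}\label{prop periods}
There is $H\in C^\infty(B)$, unique modulo $\mathcal I$, such that
\[
\Lambda_b=\Lambda_0+\Z(\tau_0+dH)\quad(b\notin\Delta),\qquad
\Lambda_b=\Lambda_0\quad(b\in\Delta).
\]
\end{prop}
\begin{proof}
The set $X_0^\#$ is one orbit, so \eqref{eq closed} gives $H_N\in C^\infty(B)$ with
$dH_N\cdot\sigma_+=\sigma_-$ in $X$. Put $H=H_N-S_N$. Then $\Lambda_0$ and
$\tau=\tau_N+dH_N\equiv\tau_0+dH$ fix $\sigma_-$, so they are periods.

Let $\xi\in\Lambda_b$ with $0\leq\xi_1\leq\alpha_N(b)$, where $\alpha_N=\infty$ on
$\Delta$. The trajectory of $v_{F_1}$ from $\sigma_-(b)$ stays in $N$ for time
$\xi_1$, and $u$ increases strictly along it. Hence $\xi_1=0$. Since $T^2$ acts
freely at $\sigma_-(b)$, we get $\xi\in\Lambda_0$. This settles the case
$b\in\Delta$. For $b\notin\Delta$ near $0$, the first component of $\tau$ lies
between $0$ and $2\alpha_N$ by \eqref{eq alpha}. Modulo $\Z\tau$, every period
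therefore has $|\xi_1|\leq\alpha_N$, and so lies in $\Lambda_0$.

Finally, $\tau$ is the only generator of $\Lambda_b/\Lambda_0$ with positive first
component. This determines $dH$ modulo $\Lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm existence}]
Choose a core $N$ so small that $H_N=H+S_N$ has $\partial_1H_N>0$ near $0$. Let
\[
W=\{(b,\xi)\in T^\ast B/\Lambda_0\mid 0\leq\xi_1\leq\partial_1H_N(b)\}.
\]
Glue the two boundary components of $W$ to those of $N$ by the maps
\[
(b,\xi)\mapsto\xi\cdot\sigma_+(b),\qquad
(b,\xi)\mapsto(\xi-dH_N(b))\cdot\sigma_-(b).
\]
By Theorem \ref{thm Dui}, these are symplectomorphisms over $B$ between two-sided
collars, and they take the inside of $W$ to the outside of $N$. So $X=N\cup W$ is a
symplectic manifold with a proper Lagrangian fibration over $B$. Each $X_b^\#$ is
connected, because $W$ joins the two ends of $N$, and the interior of $N$ is a
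chart. By construction $dH_N\cdot\sigma_+=\sigma_-$, so the invariant is
$H_N-S_N=H$.
\end{proof}

Here $Q$ extends to a map $X\to S^1\times B$ which is a principal $T^2$-bundle away
from $\{pt\}\times\Delta$. This is Gross' topological model \cite[\S2]{TMS}.

\subsection{Symmetries}

Each $\gamma\in\Gamma$ is covered by a symplectomorphism of $M$. The map
$z_1\mapsto-z_1$ reverses $b_1$. For $\kappa=1$, the matrix $L$ permutes the
primitive vectors of the three rays, and is covered by a permutation of the $z_j$.
For $\kappa=2$ we have $L(b_2,b_3)=(\pm b_2,\pm b_3+mb_2)$ with $m\in\Z$. Generators
are covered by $z_1\leftrightarrow z_2$, by $(r,\theta)\mapsto(-r,-\theta)$, and by
\[
(z_1,z_2,r,\theta)\mapsto
(e^{-2\pi i\theta}z_1,\ e^{2\pi i\theta}z_2,\ r+F_2,\ \theta).
\]
Composing a chart with a lift of $\gamma$ replaces $\Lambda$ by
$(\gamma^{-1})^\ast\Lambda$. By Proposition \ref{prop periods}, it replaces $H$ by
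\[
\gamma\cdot H=\pm H\circ\gamma^{-1}+C_\gamma .
\]
The sign is that of $\gamma$ on $b_1$, and
$dC_\gamma\equiv\pm(\gamma^{-1})^\ast\tau_0-\tau_0$ does not depend on $H$. Thus
$\Gamma$ acts on $C^\infty(B)/(C^\infty_\Delta(B)+\mathcal I)$.

\section{The classification}

Let $\mathcal F,\mathcal F'\in\mathcal L(\kappa,2)$ be given with charts. Write
$\tau=\tau_0+dH$ and $\tau'=\tau_0+dH'$ for their singular periods.

\begin{prop}\label{prop equal}
If $\Lambda=\Lambda'$, then $\mathcal F$ and $\mathcal F'$ are symplectically
equivalent.
\end{prop}
\begin{proof}
Take a core $N$ lying in both charts. The maps $E_{\sigma_-}$ identify both $X^\#$
and $X'^\#$ with $T^\ast B/\Lambda$. This gives a symplectomorphism
$\Phi:X^\#\to X'^\#$ over $B$. Every point of $N\setminus F^{-1}(\Delta)$ is reached
from $\sigma_-$ by flowing inside $N$, so $\Phi$ is the identity on this set. By
continuity it is the identity on $N\setminus\Crit(F)$. It therefore extends by the
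identity across the critical points.
\end{proof}

\begin{prop}\label{prop flat}
If $G=H'-H$ is flat, then $\mathcal F$ and $\mathcal F'$ are symplectically
equivalent.
\end{prop}
\begin{proof}
For $s\in[0,1]$ let $\tau_s=\tau+s\,dG$. Its first component is
$\ell_s=\alpha+\partial_1(H+sG)$. By \eqref{eq alpha}, $\ell_s$ is tempered and at
least $1$ near $0$. Since $t$ is also tempered, the functions
\[
h_s=-G/\ell_s,\qquad K_s=-h_s\,t
\]
are smooth and flat, jointly in $(s,b)$ and in $(s,u,b)$.

Let $\varphi_s$ be the flow of $h_s\partial_1$. It fixes $\Delta$ pointwise, so it
exists near $0$ up to time $1$, and it preserves $b_2$ and $b_3$. As $\tau_s$ is
closed,
\[
\frac{d}{ds}\varphi_s^\ast\tau_s=\varphi_s^\ast\,d(h_s\ell_s+G)=0 .
\]
Hence $\varphi_1^\ast\Lambda'=\Lambda$.

Now regard $K_s$ as a Hamiltonian on $M$. Its vector field vanishes over $\Delta$,
so its flow $\Psi_s$ exists near $O$ up to time $1$ and fixes $O$. Moreover
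\[
v_{K_s}F_i=-v_{F_i}K_s=h_s\,v_{F_i}t ,
\]
which is $h_s$ for $i=1$ and zero for $i=2,3$. Thus
$F\circ\Psi_1=\varphi_1\circ F$. Composing the chart of $\mathcal F$ with
$(\Psi_1,\varphi_1)$ gives a new chart, in which the lattice of $\mathcal F$ is
$\Lambda'$. Proposition \ref{prop equal} now applies.
\end{proof}

\begin{prop}\label{prop rigid}
Let $\varphi$ be a germ of diffeomorphism of $(\R^3,0)$ with
$\varphi^\ast\Lambda'=\Lambda$. Then there is $\gamma\in\Gamma$ such that
$\gamma\circ\varphi-\mathrm{id}$ is flat and
$H-\gamma\cdot H'\in C^\infty_\Delta(B)+\mathcal I$.
\end{prop}
\begin{proof}
The map $\varphi$ preserves $\Delta$, which is where the lattices drop rank. For
$j=2,3$, the form $\varphi^\ast db_j$ is a bounded section of $\Lambda$. The first
component of $\tau$ tends to infinity at $0$, so near $0$ this form takes values in
$\Lambda_0$, and is therefore constant. The same holds for $\varphi^{-1}$. Hence
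$\varphi=(g,L(b_2,b_3))$, where $L\in GL(2,\Z)$ preserves $\Delta$. After changing
the chart of $\mathcal F'$ by an element of $\Gamma$, we may assume that
\[
\varphi=(g,b_2,b_3),\qquad \partial_1g>0 .
\]
Then $\varphi^\ast\tau'\equiv\tau$, since both generate $\Lambda/\Lambda_0$ and have
positive first component.

The half-space $b_1>0$ misses $\Delta$. There we can write $\tau_0\equiv dA$, with
$\partial_1A=\alpha$. For a suitable box $B$, the set
$D=\{b\in B\mid b_1>0,\ g(b)>0\}$ is the region above the graph of a continuous
function, so it is connected. After adding an element of $\mathcal I$ to $H'$, we
therefore have $(A+H')\circ\varphi=A+H$ on $D$. The function $R=H-H'\circ\varphi$ is
smooth on all of $B$, and for $b\in D$ the mean value theorem gives
\begin{equation}\label{eq mvt}
R(b)=A(\varphi(b))-A(b)=(g(b)-b_1)\,\alpha(b^\ast),
\end{equation}
where $b^\ast$ lies on the segment from $b$ to $\varphi(b)$.

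Fix $c\in\Delta$, so that $c_1=g(c)=0$. Let $b=c+s\nu$, where $\nu$ is close to
$(1,0,0)$ and $s\to0^+$. Both $b_1$ and $g(b)$ lie between positive multiples of
$s$. Hence $b\in D$, and $b_1^\ast$ lies between such multiples too. As
$b^\ast\to c$, \eqref{eq alpha} gives
\[
\alpha(b^\ast)\to\infty,\qquad s\,\alpha(b^\ast)\to0 .
\]
Suppose that $g-b_1$ vanishes to finite order $m\geq1$ along this ray. By
\eqref{eq mvt}, $R$ is then $o(s^{m-1})$ but not $O(s^m)$. Taylor's formula rules
this out for a smooth function. So $g-b_1$ vanishes to infinite order along the ray,
and by \eqref{eq mvt} so does $R$.

This holds for an open set of directions $\nu$, so the Taylor series of $g-b_1$ and
of $R$ at $c$ are zero. Thus both functions are flat. Then $H'\circ\varphi-H'$ is
flat, and so is $H-H'=R+(H'\circ\varphi-H')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Choose any charts. If $\mathcal F$ and $\mathcal F'$ are symplectically equivalent,
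Proposition \ref{prop rigid} shows that the classes of $H$ and $H'$ lie in one
$\Gamma$-orbit. If they lie in one orbit, then changing a chart by $\Gamma$ and $H'$
by $\mathcal I$ makes $H-H'$ flat, so the fibrations are formally equivalent. Formal
equivalence implies symplectic equivalence by Proposition \ref{prop flat}. The map
in the theorem is therefore well defined and injective. It is surjective by Theorem
\ref{thm existence}.
\end{proof}

\subsection{On the existence of a chart}

We end by discussing condition (2) of Definition \ref{def family} for $\kappa=1$.
Nothing above depends on this discussion.

\begin{rem}\label{rem special}
The proof of \cite[Thm.~4.7]{CB} obtains a chart from an observation of Joyce. It
applies when, near the only critical point of $X_{b_0}$, there are Darboux
coordinates in which $f$ is invariant under the standard torus and has special
Lagrangian fibres. Here is the argument. Contract $\omega$ with each generator of
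the torus, and $\im(dz_1\wedge dz_2\wedge dz_3)$ with both. The results are non-zero
constant multiples of $dF_2$, $dF_3$ and $dF_1$, and they vanish on the fibres of
$f$. So the $F_i$ commute with $f$, and $f=(f\circ\sigma_+)\circ F$ on a core. Since
$f$ is regular at $\sigma_+(0)$, the map $f\circ\sigma_+$ is a local diffeomorphism.
This gives a chart.
\end{rem}

In \cite[Cor.~4.9]{CB} a chart is said to exist for every Lagrangian fibration with
the topology of Gross' model. The next example shows that some further hypothesis is
needed, even if the smooth map $f$ and the Hamiltonian torus action are kept fixed.

\begin{ex}\label{ex no chart}
Start from $\mathcal F_H\in\mathcal L(1,2)$ with core $N$. Let $\eta(u)$ be a
cut-off function, equal to $1$ near $0$ and supported between $u_-$ and $u_+$. For
small $\epsilon\neq0$ the form
\[
\omega'=\omega+\epsilon\,d\big(\eta(u)\,x^2\,du\big),\qquad x=|z_1|^2,
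\]
is symplectic near $X_0$. The fibres remain Lagrangian, because $x$ is a function of
$u$ on each of them, and $F_2,F_3$ generate the same action as before.

On the axis $b=(s,0,0)$ we have $x=(u^2+s^2)^{1/3}$ and
$\rho=\frac13(u^2+s^2)^{-2/3}$. The substitution $u=|s|y$ shows that $\alpha$ is
$C|s|^{-1/3}$ plus a smooth function. Periods are differentials of action integrals.
So, for $s>0$, passing to $\omega'$ changes the first component of $\tau$ by
$\pm\epsilon$ times
\[
\frac{d}{ds}\int\eta(u)\,(u^2+s^2)^{2/3}\,du=C's^{4/3}+\text{smooth},
\]
where $C'=\frac43\int_\R\big((1+y^2)^{-1/3}-|y|^{-2/3}\big)dy<0$.

Suppose that $(X,\omega',f)$ had a chart, with base map $\phi$. The forms $db_2$ and
$db_3$ are bounded periods, so they lie in $\phi^\ast\Lambda_0$, as in Proposition
\ref{prop rigid}. Hence $\phi(s,0,0)=(g(s),0,0)$ with $g'(0)\neq0$. By Proposition
\ref{prop periods}, the first component of a period along the axis is then an
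integer multiple of $g'(s)\big(C|g(s)|^{-1/3}+\text{smooth}\big)$. This lies in
$s^{-1/3}C^\infty+C^\infty$, so its expansion has no term $s^{4/3}$. We have reached
a contradiction.
\end{ex}

\end{document}
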